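\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\def\R{\mathbb R}
\def\PP{\mathbf P}
\def\EE{\mathbb E}
\def\MM{\mathcal M}
\def\UU{\mathcal U}
\def\eps{\varepsilon}

\title{A Kirchhoff equation with almost sure blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 35L72, 35B44; Secondary: 35L15, 35R60}
\keywords{Kirchhoff equation, blow-up, random initial data, quasilinear hyperbolic equations.}

\begin{abstract}
For every Gaussian distribution of initial data in $H^2\times H^1$ which is not concentrated on analytic functions, we construct a smooth positive function $m$, vanishing at infinity, such that almost every solution of
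$$
u_{tt}-m\Big(\int|\nabla u|^2dx\Big)\Delta u=0
$$
with energy above a prescribed positive threshold blows up in finite time. We also prove a converse of Bernstein's theorem on analytic data, and we exhibit an equation for which blow-up is prevalent in an open set of Sobolev data.
\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the Cauchy problem for the unforced Kirchhoff equation
\begin{equation}\label{K}
u_{tt}-m\big(\|\nabla u\|^2\big)\Delta u=0\quad\text{in}\quad\Omega\times[0,T),\qquad (u,u_t)|_{t=0}=U=(u_0,u_1).
\end{equation}
Here $\Omega$ is $\R^n$, or a smooth bounded domain with Dirichlet conditions, $u$ is real-valued, $\|\cdot\|$ is the $L^2$ norm, and $m$ belongs to the class $\MM$ of $C^\infty$ functions from $[0,\infty)$ to $(0,\infty)$. We put $B=\sqrt{-\Delta}$ and $X^k=D(B^k)\times D(B^{k-1})$, which is $H^k\times H^{k-1}$ when $\Omega=\R^n$. Each $U\in X^2$ generates a unique maximal solution \cite{AP}. Up to its life span $T^*$, this solution keeps the regularity of $U$ and conserves the energy
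$$
E=\|u_t\|^2+M\big(\|\nabla u\|^2\big),\qquad M(s)=\int_0^s m(r)\,dr .
$$

Bernstein \cite{Be} and Pokhozhaev \cite{P1} proved that analytic data give global solutions. By the work of Arosio and Spagnolo \cite{AS} and of D'Ancona and Spagnolo \cite{DS1}, \cite{DS2}, this holds for every $m\in\MM$, with no condition at infinity. When $\inf m>0$, global existence is also known for quasi-analytic data \cite{N}, \cite{GG2} and for data with spectral gaps \cite{Ma}. In $\R^n$ it holds for small decaying data \cite{GH}, \cite{DS3}. For large Sobolev data, global solvability is the classical problem of the subject; see \cite{MR}. It holds for
\begin{equation}\label{KP}
m(s)=(as+b)^{-2},\qquad a,b>0,
\end{equation}
thanks to a second-order conservation law found by Pokhozhaev \cite{P2}. Boiti and Manfrin \cite{BM} showed that \eqref{KP} has conservation laws of every order. Its integrable structure was then described in \cite{CKV} and \cite{BHMP}, and \cite{CKV} proves global well-posedness in $X^{k}$ for $k\ge 3/2$.

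In the opposite direction, Ghisi and Gobbino obtained derivative loss for non-Lipschitz $m$ \cite{GG1}. Recently they constructed a solution that blows up, for an abstract equation with a smooth, uniformly positive $m$ and an external force \cite{GG4}, \cite{GG5}.

Examples of individual solutions leave open the possibility that blow-up is always exceptional. Topologically it is: $T^*$ is lower semicontinuous \cite{GG3} and analytic data are dense, so for every $m\in\MM$ the data with $T^*=\infty$ form a dense $G_\delta$ in $X^k$. One may therefore hope for almost sure global existence with random data, as for some supercritical wave equations \cite{BT}. We show that in the class $\MM$ this fails, however smooth the data are, unless they are analytic.

Let $P_N$ be the spectral projection of $B$ on $[N,2N]$.

\begin{Def}\label{na}
A datum $U\in X^2$ is \emph{analytic} if $u_0,u_1\in D(e^{\eps B})$ for some $\eps>0$. A Borel probability measure $\PP$ on $X^2$ is \emph{non-analytic} if there is a sequence $N_j\to\infty$ such that
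\begin{equation}\label{tail}
\lim_{j\to\infty}\PP\big\{\|P_{N_j}U\|\le e^{-\eps N_j}\big\}=0\qquad\text{for every }\eps>0 .
\end{equation}
\end{Def}

\begin{Rem}\label{examples}
The following measures are non-analytic (see Section~\ref{proof1}):

\noindent $i)$ any Gaussian measure, centered or not, which is not concentrated on analytic data;

\noindent $ii)$ the Dirac mass at any datum which is not analytic;

\noindent $iii)$ for $\Omega=\R^n$, any measure concentrated on nonzero compactly supported data.
\end{Rem}

The main result is the following.

\begin{Th}\label{T1}
Let $\PP$ be a non-analytic probability measure on $X^2$. Let $m_0\in\MM$, $R\ge0$ and
\begin{equation}\label{Estar}
E_*>\max_{0\le s\le R}\Big(s\,m_0(s)+\int_0^s m_0(r)\,dr\Big).
\end{equation}
There exists $m\in\MM$, with $m\le m_0$ everywhere and $m=m_0$ on $[0,R]$, such that the solution of \eqref{K} has $T^*<\infty$ for $\PP$-almost every datum with energy $E>E_*$.
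\end{Th}

For $R=0$ the threshold $E_*$ is an arbitrary positive number. It cannot be dropped, because of the small data results quoted above. If $m_0$ is given by \eqref{KP}, the expression in \eqref{Estar} equals $\frac1{ab}-\frac{b}{a(as+b)^2}$. Hence we have:

\begin{Cor}\label{coro}
Let $\PP$ be non-analytic. The function \eqref{KP} is the limit, uniformly on $[0,\infty)$ and in $C^\infty$ on bounded intervals, of functions $m\in\MM$ for which $\PP$-almost every solution with $E>1/(ab)$ blows up in finite time.
\end{Cor}

For a single datum we obtain a converse of Bernstein's theorem, with blow-up of the energy norm itself.

\begin{Th}\label{T2}
Let $U\in X^2$ with $u_1\ne0$. The solution of \eqref{K} is global for every $m\in\MM$ if and only if $U$ is analytic. If $U$ is not analytic, there is a bounded $m\in\MM$ for which $T^*<\infty$ and $\|\nabla u(t)\|\to\infty$ as $t\to T^*$.
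\end{Th}

In Theorem~\ref{T1} the function $m$ depends on $\PP$, and we do not control its decay. The last result involves no prescribed measure, and $m$ has a polynomial lower bound. Recall from \cite{HSY} that a Borel subset of a Banach space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. In finite dimension these are exactly the Lebesgue null Borel sets.

\begin{Th}\label{T3}
Let $k\ge3$, $Q_*\ge1$ and
$$
\UU=\big\{U\in X^k:\ \|U\|_{X^k}<Q_*,\ \ \|\nabla u_1\|>1/Q_*\big\}.
$$
There exists $m\in\MM$ satisfying $c_0(1+s)^{-\nu}\le m(s)\le1$, with $c_0>0$ and $\nu=\nu(k)$, such that $\|\nabla u(t)\|\to\infty$ as $t\to T^*$ for all $U\in\UU$, and the set $\{U\in\UU: T^*=\infty\}$ is shy in $X^k$.
\end{Th}

Like \eqref{KP}, our functions $m$ are not bounded below by a positive constant. We prove nothing about the case $\inf m>0$, and in particular about $m(s)=1+s$. In Theorems~\ref{T1} and~\ref{T2} this restriction is unavoidable: if $\int_0^\infty m=\infty$, the energy bounds $\|\nabla u\|$, and quasi-analytic data give global solutions by \cite{N}, \cite{GG2}.

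The construction alternates two kinds of intervals. On the first kind $m$ oscillates rapidly, and parametric resonance makes $\|\nabla u_t\|$ large. On the second kind $m$ is very small, so that $\|\nabla u\|$ grows at a rate comparable to $\|\nabla u_t\|$. The resonance goes back to Colombini, De Giorgi and Spagnolo \cite{CDS}, and the idea of placing their oscillations in $m$ appears in \cite{GG1}. Regions of almost free motion are also used in \cite{GG5}. The difficulty here is that one function $m$ must serve almost all data, while the amplified frequencies act back on $\|\nabla u\|$ and may drive it many times back and forth across the oscillations. Proposition~\ref{amp} overcomes this by estimating only the time lost in such excursions.

\section{A Liouville type system and the crossing of levels}\label{lin}

Given a solution of \eqref{K}, we write
$$
Z=(f,g)=(Bu,u_t),\qquad \sigma=\|f\|^2,\qquad c(t)=m(\sigma(t)),\qquad \|Z\|_\alpha=\|(1+B^2)^{\alpha/2}Z\| .
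$$
We define the norm of $X^k$ in the same way through powers of $1+B^2$, so that $\|Z(0)\|_{k-1}\le\|U\|_{X^k}$. By the spectral theorem we regard $B$ as multiplication by a positive function $\lambda$, the frequency, in a real $L^2$ space. At each frequency we have
\begin{equation}\label{sys}
Z'=\lambda A(c)Z,\qquad A(c)=\begin{pmatrix}0&1\\-c&0\end{pmatrix}.
\end{equation}
Consequently
\begin{equation}\label{sig}
\sigma'=2(f,Bg),\qquad \sigma''=2\|Bg\|^2-2c\|Bf\|^2,
\end{equation}
and the same identities hold for any spectral projection of $Z$. For every constant $\mu>0$, differentiation gives, at each frequency where $Z\neq0$,
\begin{align}
\Big|\frac d{dt}\log\big(\mu f^2+g^2\big)\Big|&\le\frac{\lambda\,|c-\mu|}{\sqrt\mu},\label{e1}\\
\Big|\frac d{dt}\log\big(c^{1/2}f^2+c^{-1/2}g^2\big)\Big|&\le\frac{|c'|}{2c}.\label{e2}
\end{align}

We use the following facts from the local theory \cite{AP}, \cite{GG3}. The life span is bounded below in terms of $m$ and $\|Z(0)\|_1$, and it is lower semicontinuous on $X^2$. On compact subintervals of $[0,T^*)$, $Z$ depends continuously on $U\in X^2$ in the norm $\|\cdot\|$. Only a bounded range of $\sigma$ enters these statements, so they hold for all $m\in\MM$. They imply the Borel measurability of the sets and maps considered below. Moreover,
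\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|Bg(t)\|=\infty .
\end{equation}
Otherwise $f$ and $\sigma'$ would be bounded, $\log c$ would be Lipschitz, and \eqref{e2} would bound $\|Z\|_1$.

\begin{Def}\label{levels}
For $s\ge\sigma(0)$, let $\tau(s)$ be the first time at which $\sigma=s$, and let $\tau(s)=T^*$ if there is no such time. The level $s$ is \emph{reached} if $\tau(s)<T^*$. In that case we put
$$
Z[s]=Z(\tau(s)),\qquad v(s)=\sigma'(\tau(s)).
$$
Given $V>0$, the level $s$ is \emph{quiet} if it is reached and $\|Bg(\tau(s))\|\le V$.
\end{Def}

By uniqueness, these objects depend only on the datum and on the restriction of $m$ to $[0,s]$. The next two lemmas bound $\sigma$ from below by its low frequency part. It is essential that they involve no derivative of $m$.

\begin{Lemma}\label{thin}
Given $\bar m,Q,V>0$, there are $C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $m\le\bar m$ on $[0,s+\delta]$. Suppose that $\sigma(0)=s$, $\|Z(0)\|_1\le Q$ and $v=\sigma'(0)\ge1/Q$. Then

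\noindent $i)$ $\tau(s+\delta)\le\delta/v+C\delta^2$;

\noindent $ii)$ $\sigma(t)\ge s-C\delta^2$ for $t<\tau(s+\delta)$;

\noindent $iii)$ $|\sigma'(t)-v|\le C\sqrt\delta$ whenever $t<\tau(s+\delta)$ and $\|Bg(t)\|\le V$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the projection on the frequencies $\lambda\le1/\delta$, and let $\sigma_0=\|\Pi f\|^2$. Since $\|(1-\Pi)f(0)\|\le Q\delta$, we have $\sigma_0(0)=s+O(\delta^2)$ and $\sigma_0'(0)=v+O(\delta)$. For $t<\min\{\tau(s+\delta),2Q\delta\}$, estimate \eqref{e1} with $\mu=1$ bounds $\|\Pi Z\|_1$, and hence $\sigma_0''$. Therefore
$$
\sigma_0(t)=s+vt+O(\delta^2),\qquad \sigma_0'(t)=v+O(\delta).
$$
As $\sigma_0\le\sigma<s+\delta$, it follows that $t\le\delta/v+C\delta^2$, which is less than $2Q\delta$ for small $\delta$. This proves $i)$ and $ii)$, and also $\|(1-\Pi)f\|^2\le2\delta$. Hence $|\sigma'-\sigma_0'|\le2\sqrt{2\delta}\,\|Bg\|$, which gives $iii)$.
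\end{proof}

\begin{Lemma}\label{flight}
Let $0<s<S$ and $\bar m,T>0$. Let $K$ be a set of pairs $(f,g)$, compact for $\|\cdot\|_1$, on which
$$
\|f\|^2=s,\qquad (f,Bg)>0,\qquad T^2\|Bg\|^2\ge S-s .
$$
There is $\eta>0$ such that $\tau(S)\le T$ whenever $Z(0)\in K$, $m\le\bar m$ on $[0,S]$, and $m\le\eta$ on $[s+\eta,S]$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the projection on the frequencies $\lambda\le\Lambda$, and put $\eta=\Lambda^{-3}$, $t_1=\Lambda^{-3/2}$. The terms $o(1)$ below tend to zero as $\Lambda\to\infty$, uniformly in $m$ and in $Z(0)\in K$. Suppose that $\tau(S)>T$.

On $[0,t_1]$, estimate \eqref{e1} bounds $\|\Pi Z\|_1$, so that $\|B\Pi g'\|\le C\Lambda$. Let $t\in[t_1,T]$ be such that $\sigma\ge s+\eta$ on $(t_1,t)$. On that interval $\|B\Pi g'\|\le\eta\Lambda^2\sqrt S$. Thus $\Pi f'=B\Pi g=Bg(0)+o(1)$ on $[0,t]$, and
$$
\sigma(t)\ge\|\Pi f(t)\|^2\ge s-C\Lambda^{-2}+t\big(\sigma'(0)-o(1)\big)+t^2\|Bg(0)\|^2 .
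$$
Now $t\ge\Lambda^{-3/2}$, and $\sigma'(0)$ has a positive minimum on $K$. For large $\Lambda$ we obtain
$$
\sigma(t)\ge s+2\eta+t^2\|Bg(0)\|^2 .
$$
This applies to $t=t_1$, and then by continuity to all $t\in[t_1,T]$. It gives $\sigma(T)>S$, a contradiction.
\end{proof}

The following virial argument accounts for the threshold \eqref{Estar}.

\begin{Lemma}\label{virial}
If $T^*=\infty$ and $E>M(s)+s\,m(s)$ for all $s\ge0$, then $\sigma$ is unbounded.
\end{Lemma}

\begin{proof}
Suppose that $\sigma\le S$. For some $\beta>0$ we then have
$$
\tfrac12\big(\|u\|^2\big)''=E-M(\sigma)-\sigma m(\sigma)\ge\beta ,
$$
so that $\liminf_{t\to\infty}\|u(t)\|/t\ge\sqrt\beta$. Fix $L>0$ and let $\Pi_t$ be the projection on $\lambda\le L/t$. By \eqref{e1}, $\|\Pi_t g\|\le e^{CL}\|\Pi_tZ(0)\|$ on $[0,t]$. The right-hand side tends to zero as $t\to\infty$, because $B$ is injective. Hence $\|\Pi_tu(t)\|=o(t)$. Since $\|(1-\Pi_t)u(t)\|\le t\sqrt S/L$, we get a contradiction for large $L$.
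\end{proof}

\section{Random oscillations of the nonlinearity}\label{osc}

We call \emph{profile} a smooth function $\phi:\R\to[1,4]$ such that $\phi-1$ has compact support in $(0,1)$. For $\kappa>0$, let $G_\phi(\kappa)$ be the transfer matrix from $\theta=0$ to $\theta=1$ of the system
\begin{equation}\label{model}
\frac{dz}{d\theta}=\kappa A(\phi(\theta))z .
\end{equation}
It has determinant $1$. We use the same notation for any bounded $\phi$.

We begin with an elementary form of the growth of random matrix products \cite{F}. For the averaging over rotations, compare \cite{AB}.

\begin{Lemma}\label{profiles}
For every $\rho\ge1$ there are $\kappa_0,\gamma>0$ and a finite family $\Phi$ of profiles such that
\begin{equation}\label{drift}
\frac1{\#\Phi}\sum_{\phi\in\Phi}\log|G_\phi(\kappa)z|\ge\gamma\qquad\text{for}\quad z\in\R^2,\quad|z|=1,\quad\kappa_0\le\kappa\le\rho\kappa_0 .
\end{equation}
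\end{Lemma}

\begin{proof}
For the constant function $4$ we have
$$
G_4(\xi)=\begin{pmatrix}\cos2\xi&\frac12\sin2\xi\\-2\sin2\xi&\cos2\xi\end{pmatrix},
$$
which is not orthogonal for $1/\rho\le\xi\le1$. The same is true of $G_\psi(\xi)$ if the profile $\psi$ is close to $4$ in $L^1(0,1)$. Let $\omega>1$ and $1/\omega$ be the singular values of $G_\psi(\xi)$. The mean of $\log|G_\psi(\xi)z|$ over the unit circle is $\log\frac{\omega+1/\omega}2$. By compactness it is at least $3\gamma$, for some $\gamma>0$ independent of $\xi$.

For $0\le y\le L$ put $\phi_y(\theta)=\psi((L+1)\theta-y)$. Then
$$
\big|G_{\phi_y}\big((L+1)\xi\big)z\big|=\big|G_\psi(\xi)\,e^{\xi yA(1)}z\big| ,
$$
and $e^{\xi yA(1)}$ is a rotation through the angle $\xi y$. The mean of the logarithm over $y\in[0,L]$ is therefore at least $3\gamma-O(1/L)$, uniformly in $\xi$ and $z$. We fix $L$ large, put $\kappa_0=(L+1)/\rho$, and replace this mean by a sufficiently fine Riemann sum.
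\end{proof}

From now on $\PP$ is a fixed non-analytic measure. We say that a level $s$ is \emph{regular} for $m$ if $v(s)>0$ for $\PP$-almost every datum that has $\sigma(0)<s$ and reaches $s$. For each datum the critical values of $\sigma$ form a Lebesgue null set, by Sard's theorem. By Fubini's theorem, almost every level is regular.

\begin{Prop}\label{amp}
Let $0<v_-\le v_+$. There is $p\in(0,1)$, depending only on $v_+/v_-$, with the following property.

Let $m\in\MM$ be constant near a level $s$. Let $F$ be a Borel set of data with $\PP(F)>0$, all of which have $\sigma(0)<s$ and reach $s$ with $v_-\le v(s)\le v_+$. Then, for any $V>0$ and $s^+>s$, there exist $\tilde m\in\MM$, with $\tilde m\le4m$ and $\tilde m=m$ outside $(s,s^+)$, and a level $r\in(s,s^+)$, regular for $\tilde m$, such that
\begin{equation}\label{succ}
\PP\{U\in F:\ r\text{ is not quiet for }\tilde m\}\ge p\,\PP(F).
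\end{equation}
\end{Prop}

\begin{proof}
Take $\kappa_0,\gamma,\Phi$ from Lemma~\ref{profiles} with $\rho=4v_+/v_-$. The constants $C_1,C_2$ below depend only on $\rho$, and we may assume $C_2\ge\gamma$. Put $\eps=\gamma/(12C_2)$ and $\mu=m(s)$.

\smallskip
$\quad1)$ We first choose the parameters. By \eqref{e2}, there are $Q\ge1/v_-$ and $F'\subset F$, with $\PP(F')\ge\frac34\PP(F)$, such that on $F'$
$$
\|Z[s]\|_1\le Q,\qquad\|P_NZ[s]\|\ge Q^{-1}\|P_NU\|\quad\text{for all }N\ge1 .
$$
We apply Lemma~\ref{thin} from the time $\tau(s)$. It yields $\delta<s^+-s$ such that $m=\mu$ on $[s,s+\delta]$ and the following holds. If $m$ is modified on $(s,s+\delta)$ in any smooth way, with values in $[\mu,4\mu]$, then every datum of $F'$ satisfies, with $v=v(s)$,
\begin{gather}
\tau(s+\delta)-\tau(s)\le(1+\eps)\,\delta/v,\qquad \mu\le c\le4\mu\ \text{ on }[\tau(s),\tau(s+\delta)),\label{a1}\\
|v/v(r)-1|\le\eps\quad\text{for every quiet }r\in(s,s+\delta).\label{a2}
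\end{gather}

With $\delta$ fixed, let $N$ be a large term of the sequence in \eqref{tail}. Choose an integer $J$ such that $\ell=\delta/J$ satisfies $\kappa_0\le\sqrt\mu N\ell/v_+\le2\kappa_0$. Then $J$ is comparable to $N$, and
\begin{equation}\label{kap}
\kappa:=\sqrt\mu\,\lambda\ell/v\in[\kappa_0,\rho\kappa_0]\qquad\text{for}\quad N\le\lambda\le2N,\quad v_-\le v\le v_+ .
\end{equation}
Let $\phi_0,\dots,\phi_{J-1}$ be independent and uniformly distributed in $\Phi$, and define
$$
\tilde m\big(s+(i+\theta)\ell\big)=\mu\,\phi_i(\theta),\qquad0\le\theta\le1,\quad0\le i<J,
$$
with $\tilde m=m$ elsewhere. For the corresponding solutions put
$$
W=P_N(\sqrt\mu f,g),\qquad t_i=\tau(s+i\ell),\qquad Y_i=\log\|W(t_i)\| .
$$
The function $W$ solves a linear equation with bounded coefficients, so it extends continuously to $t_J$ even when $t_J=T^*$. Conservation of energy and the bound $\sigma\le s+\delta$ give an upper bound for $Y_J$ which is independent of $N$. By \eqref{tail}, we can thus fix $N$ and a set $F''\subset F'$, with $\PP(F'')\ge\frac12\PP(F)$, on which $W(t_0)\neq0$ and
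\begin{equation}\label{upper}
Y_J-Y_0\le\gamma J/4\qquad\text{for every choice of the profiles.}
\end{equation}

\smallskip
$\quad2)$ Fix a datum in $F''$. Let $b_i\ell$ be the measure of the set of levels in $(s+i\ell,s+(i+1)\ell)$ which are not quiet. Let $D_i\subset[t_i,t_{i+1}]$ consist of the times $\tau(r)$, where $r$ runs over the quiet levels of this interval. Put
$$
d_i=\frac v\ell\,(t_{i+1}-t_i),\qquad h_i=\frac v\ell\,\big|[t_i,t_{i+1}]\setminus D_i\big|,\qquad e_i=b_i+h_i+\eps .
$$
The $C^1$ function $\sigma$ is injective on $D_i$. Let $s+i\ell\le r\le s+(i+1)\ell$. By the change of variables formula and \eqref{a2}, the number $v\,|D_i\cap[t_i,\tau(r)]|$ differs by at most $\eps\ell$ from the measure of the set of quiet levels in $(s+i\ell,r)$. It follows that
\begin{equation}\label{count}
|d_i-h_i-(1-b_i)|\le\eps ,
\end{equation}
and that, in the variable $\theta=v(t-t_i)/\ell$,
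\begin{equation}\label{clock}
\Big|\frac{\sigma(t)-s}\ell-i-\theta\Big|\le e_i\qquad\text{for }t\in D_i .
\end{equation}
By \eqref{a1} we have $\sum d_i\le(1+\eps)J$. Hence \eqref{count} gives $\sum h_i\le\sum b_i+2\eps J$, that is,
\begin{equation}\label{sum}
\sum_{i}e_i\le2\sum_ib_i+3\eps J .
\end{equation}

\smallskip
$\quad3)$ On $0<\theta<d_i$, the function $W$ solves \eqref{model} with $\kappa$ as in \eqref{kap} and with $c/\mu\in[1,4]$ in place of $\phi$. We claim that
\begin{equation}\label{step}
Y_{i+1}-Y_i\ge\Gamma_i-C_2\,e_i,\qquad\text{where}\quad\Gamma_i=\log\frac{\|G_{\phi_i}(\kappa)W(t_i)\|}{\|W(t_i)\|}.
\end{equation}
Note that $|d_i-1|\le e_i$, by \eqref{count}. Suppose first that $e_i\le1$. Using \eqref{clock} on $D_i$, and the bound $|c/\mu-\phi_i|\le3$ on its complement, we find
$$
\int_0^{d_i}\Big|\frac c\mu-\phi_i(\theta)\Big|\,d\theta\le C_1e_i .
$$
The actual transfer matrix $\tilde G$ thus differs from $G_{\phi_i}(\kappa)$ by $O(e_i)$. Since $\tilde G^{-1}$ is bounded, we get $|G_{\phi_i}(\kappa)z|\le(1+C_2e_i)|\tilde Gz|$, and \eqref{step} follows. If $e_i>1$, it is enough to observe that $|\Gamma_i|\le C_1$ and $|Y_{i+1}-Y_i|\le C_1d_i\le2C_1e_i$. This case includes the intervals which are not reached because of blow-up.

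\smallskip
$\quad4)$ The vector $W(t_i)$ depends only on $\phi_0,\dots,\phi_{i-1}$. We apply Jensen's inequality for the probability density $|W(t_i)|^2/\|W(t_i)\|^2$, and then \eqref{drift}. This gives $\EE\,\Gamma_i\ge\gamma$, where $\EE$ is the expectation over the profiles. Summing \eqref{step} and using \eqref{upper} and \eqref{sum}, we obtain
$$
\frac\gamma4\ge\gamma-2C_2\,\EE\Big(\frac1J\sum_ib_i\Big)-3C_2\eps,\qquad\text{hence}\qquad\EE\Big(\frac1J\sum_ib_i\Big)\ge\frac\gamma{4C_2}.
$$
Here $\frac1J\sum b_i$ is the proportion of levels in $(s,s+\delta)$ which are not quiet. We integrate over $F''$ and use Fubini's theorem. For some choice of the profiles, \eqref{succ} holds with $p=\gamma/(8C_2)$ for a set of levels $r$ of positive measure. One of these levels is regular.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{proof1}

We say that $\tilde m\in\MM$ is a \emph{reduction of $m$ beyond $s$} if $\tilde m\le m$ everywhere and $\tilde m=m$ on $[0,s]$. The constant $p$ of Proposition~\ref{amp} does not depend on $m$, $V$ or $s^+-s$. We can therefore apply that proposition many times in a thin layer, and Lemma~\ref{flight} ensures that later attempts do not undo an earlier success.

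\begin{Lemma}\label{stage}
Let $s$ be a regular level for $m\in\MM$, and let $0<\eps<1$. There exist a reduction of $m$ beyond $s$, and a regular level $S\in(s+1,s+2)$ for it, such that
$$
\PP\{\sigma(0)<s,\ \ \tau(S)>\tau(s)+\eps\}\le\eps .
$$
\end{Lemma}

\begin{proof}
Data which do not reach $s$ have $\tau(S)=\tau(s)$. Let $F_0$ be the set of data with $\sigma(0)<s$ which reach $s$ with $\|Z[s]\|_1\le Q$ and $v(s)\ge1/Q$. We fix $Q$ so large that the other data with $\sigma(0)<s$ which reach $s$ have probability at most $\eps/3$.

Put $V=4/\eps$ and $\bar m=\max_{[0,s+2]}m$. By Lemma~\ref{thin} there is $\delta\in(0,1)$ such that, for all reductions of $m$ beyond $s$ and all data in $F_0$,
\begin{equation}\label{layer}
\tau(s+\delta)\le\tau(s)+\frac\eps2,\qquad\frac1{2Q}\le v(r)\le2Q^2\quad\text{for every quiet }r\in(s,s+\delta).
\end{equation}
Let $p$ be given by Proposition~\ref{amp} for these two speeds, and fix $I$ with $(1-p/2)^I\le\eps/3$. We define levels $s=r_0<r_1<\dots<r_I<s+\delta$ and sets $F_0\supset\dots\supset F_I$. At the $i$-th step we replace the current $m$ by a reduction beyond $r_{i-1}$, as follows.

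Let $4\mu$ be the minimum of the current $m$ on $[0,s+2]$. Reduce $m$ so that it equals $\mu$ on an interval $[r',s+\delta]$, where $r_{i-1}<r'<s+\delta$. Choose a regular level $r''\in(r',s+\delta)$, and let $F$ be the part of $F_{i-1}$ on which $r''$ is quiet. If $\PP(F)\le\frac12\PP(F_{i-1})$, put $r_i=r''$. Otherwise, by \eqref{layer}, we can apply Proposition~\ref{amp} to $F$ in $(r'',s+\delta)$, and we call $r_i$ the resulting level. By the choice of $\mu$, the new function is still a reduction of the one with which the step began. In both cases $r_i$ is regular, and
$$
F_i=\{U\in F_{i-1}:\ r_i\text{ is quiet}\}\qquad\text{satisfies}\qquad\PP(F_i)\le(1-p/2)\,\PP(F_{i-1}).
$$

Now consider $F_{i-1}\setminus F_i$. By \eqref{layer}, the data of this set which do not reach $r_i$ have $T^*\le\tau(s)+\eps/2$. Almost all the others reach $r_i$ with $v(r_i)>0$ and $\|Bg\|>V$. By inner regularity, after discarding probability $\eps/(3I)$, their states $Z[r_i]$ lie in a compact set to which Lemma~\ref{flight} applies, with the levels $r_i<s+2$ and with $T=\eps/2$. Let $\eta$ be given by that lemma. We end the step by reducing $m$ beyond $r_i$ so that $m\le\eta$ on $[r_i+\eta,\infty)$. Then
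\begin{equation}\label{done}
\tau(s+2)\le\tau(s)+\eps
\end{equation}
on $F_{i-1}\setminus F_i$, outside the discarded set. This remains true after any further reduction beyond $r_i$.

After $I$ steps, \eqref{done} holds on $\{\sigma(0)<s\}$ outside a set of probability at most $\eps$. It remains to choose a regular level $S\in(s+1,s+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{Estar}, there is a reduction $m_1$ of $m_0$ beyond $R$ such that $s\,m_1(s)+\int_0^sm_1\le E_*$ for all $s\ge0$. It suffices to let $m_1(s)\le\delta e^{-s}$ for $s\ge R+\delta$, with $\delta$ small. Let $s_1>R$ be a regular level for $m_1$. Given $m_j$ and $s_j$, Lemma~\ref{stage} with $\eps=2^{-j}$ provides a reduction $m_{j+1}$ and a regular level $s_{j+1}>s_j+1$.

On each bounded interval the sequence $m_j$ is eventually constant, so its limit $m$ belongs to $\MM$. We have $m=m_j$ on $[0,s_j]$, and $M(s)+s\,m(s)\le E_*$ for all $s$. By the Borel--Cantelli lemma, for $\PP$-almost every datum,
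$$
\tau(s_{j+1})\le\tau(s_j)+2^{-j}\qquad\text{for all large }j .
$$
Suppose that such a datum has $E>E_*$ and $T^*=\infty$. By Lemma~\ref{virial} it reaches all large levels $s_j$. The times $\tau(s_j)$ are then finite, and hence bounded. This contradicts the continuity of $\sigma$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{examples}]
Let $\PP$ be Gaussian, possibly degenerate, and let $a_N^2=\int\|P_NU\|^2d\PP$. If $a_N\le e^{-\eps N}$ for some $\eps>0$ and all large dyadic $N$, then $\int\|e^{\eps B/4}U\|^2d\PP<\infty$, and almost every datum is analytic. Otherwise $\log a_{N_j}=o(N_j)$ along a sequence $N_j\to\infty$.

A real Gaussian variable $y$, with any mean, satisfies $\EE\,e^{-ty^2}\le(1+2t\,\EE y^2)^{-1/2}$ for $t>0$, by direct computation. Diagonalizing the covariance of $P_NU$, we deduce that
$$
\int e^{-t\|P_NU\|^2}d\PP\le(1+2ta_N^2)^{-1/2}.
$$
The choice $t=(\theta a_N)^{-2}$ gives $\PP\{\|P_NU\|\le\theta a_N\}\le e\,\theta$ for all $\theta>0$. This proves $i)$, and $ii)$ is a special case.

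For $iii)$, let $w\in L^2(\R^n)$ be nonzero with compact support. For almost every direction $\omega$, the function $\lambda\mapsto\hat w(\lambda\omega)$ is entire of exponential type, bounded on $\R$ and not identically zero. Hence $\int_1^\infty\lambda^{-2}\big|\log|\hat w(\lambda\omega)|\big|\,d\lambda<\infty$; see \cite[Ch.~III]{Ko}. This integral is bounded on some set $\Sigma$ of directions of positive measure. So the mean of $\log|\hat w|$ over $[N,2N]\times\Sigma$ is $o(N)$, and Jensen's inequality gives $\|P_Nw\|\ge e^{-o(N)}$. Thus \eqref{tail} holds along any sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Analytic data give global solutions by \cite{DS2}. Let $U$ be not analytic, and let $\PP$ be the Dirac mass at $U$. We shall use the following consequence of the explicit solution of \eqref{sys}: if $m$ is a constant $\eta$ and $Z(0)=(f,g)$, then $\sigma(t)\to\|f+tBg\|^2$ in $C^1$ on bounded intervals as $\eta\to0$.

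Since $Bu_1\ne0$, for a small constant $m$ the solution reaches some level $s>\sigma(0)$ with $v(s)>0$. We claim that, for any $m$ and $s$ with this property and any $\eps>0$, there is a reduction beyond $s$ for which $s+1$ is reached and
\begin{equation}\label{claim}
\tau(s+1)<\tau(s)+\eps,\qquad\sigma'>0\quad\text{on }[\tau(s),\tau(s+1)] .
\end{equation}
Iterating with $\eps=2^{-j}$ then proves the theorem.

Take $V>\max\{4/\eps,\|Bg(\tau(s))\|\}$. By Lemma~\ref{thin} there is $\delta<1$ such that, for all reductions, $\tau(s+\delta)\le\tau(s)+\eps/2$, and $\sigma'>0$ at those times of $[\tau(s),\tau(s+\delta))$ at which $\|Bg\|\le V$. Reduce $m$ to a constant $\mu\le\frac14\min_{[0,s+1]}m$ on $[s+\delta/3,s+\delta]$. If the level $s+\delta/2$ is quiet, apply Proposition~\ref{amp} in $(s+\delta/2,s+\delta)$. In either case we have a reduction for which some level of $(s,s+\delta)$ is not quiet. In view of \eqref{crit}, $\|Bg\|$ takes the value $V$ at a first time $t_1\in(\tau(s),\tau(s+\delta))$. We have $\sigma'>0$ on $[\tau(s),t_1]$, so $t_1=\tau(r)$ with $r=\sigma(t_1)$.

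For $(f,g)=Z[r]$, the function $\|f+tBg\|^2$ has positive derivative for $t\ge0$, and it exceeds $s+1$ at $t=\eps/4$. Fix $\eta\le\min_{[0,s+2]}m$ so small that the same holds on $[0,\eps/4]$ for the solution with constant coefficient $\eta$ which starts from $Z[r]$. Reduce $m$ beyond $r$ so that $m=\eta$ on $[r+h,s+2]$, keeping the variation of $\log m$ on $[r,r+h]$ bounded as $h\to0$. As long as $\sigma'>0$, estimate \eqref{e2} gives $|Z(t)|\le C|Z(t_1)|$ at each frequency, with $C$ independent of $h$. Thus $\sigma''$ is bounded, and $[r,r+h]$ is crossed with $\sigma'>0$ in a time $O(h)$. By dominated convergence, $\|Z[r+h]-Z[r]\|_1\to0$. Hence \eqref{claim} holds for small $h$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{proof3}

In this section the oscillations are periodic. Their number is chosen so that, after an initial interval, $\sigma$ increases for every datum of $\UU$. We put $\alpha=k-1\ge2$ and $\eps=1/(100k)$.

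Let $\chi_0$ equal $4$ on $[\frac13,\frac23]$ and $1$ elsewhere. The matrix
$$
G_{\chi_0}(3\pi/4)=e^{\frac\pi4A(1)}\begin{pmatrix}0&\frac12\\-2&0\end{pmatrix}e^{\frac\pi4A(1)}
$$
has the eigenvalue $-2$, with eigenvector $(1,1)$. We approximate $\chi_0$ by a profile $\chi$ which is first nondecreasing and then nonincreasing. In this way we find $1<\kappa_1<\kappa_2$ such that, for $\kappa\in[\kappa_1,\kappa_2]$, the matrix $G_\chi(\kappa)$ has an eigenvalue $-\omega(\kappa)$ with $\omega(\kappa)\ge2^{1-\eps}$, and the second row of the corresponding spectral projector $\Theta(\kappa)$ has length at least $1/2$. We extend $\chi$ from $[0,1]$ by periodicity.

Let $\beta=\sqrt{\kappa_2/\kappa_1}$. For all $i\ge i_0$, with $i_0$ large, there is a unit vector $w_i$ with frequencies in $[\beta^i,\beta^{i+1})$; in a bounded domain this follows from Weyl's law. Let $\xi_i,\eta_i$ be independent and uniformly distributed in $[-1,1]$. The law of
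$$
\zeta=\sum_{i\ge i_0}i^{-1}\beta^{-\alpha i}\,\big(\xi_iB^{-1}w_i,\ \eta_iw_i\big)
$$
has compact support in $X^k$. It is the measure that we use to prove shyness. Put $s_0=3Q_*^2$.

\begin{Def}\label{adm}
Let $s_0\le s\le Q$, and let $m$ be smooth on $[0,s]$. The triple $(m,s,Q)$ is \emph{admissible} if:

\noindent $i)$ $m$ is constant on $[0,s_0]$ and near $s$, $\ Q^{-1}\le m\le1$, $\ m(s)\le\frac14$, and $\int_0^s|m'|/m\le\log Q$;

\noindent $ii)$ every datum of $\UU$ reaches $s$, with $\sigma'\ge1+Q^{-1}$ on $[\tau(s_0),\tau(s)]$;

\noindent $iii)$ on $\UU$, the time $\tau(s_0)$ and the states $Z[r]$, $s_0\le r\le s$, are $Q$-Lipschitz functions of $Z(0)$ for the norm $\|\cdot\|$.
\end{Def}

If $m$ is a constant $\mu$, then $\|Bg\|^2+\mu\|Bf\|^2$ is conserved, and $\|Bf(t)\|\le(1+t)Q_*$ on $\UU$. By \eqref{sig}, if $\mu$ is small, $\sigma''\ge Q_*^{-2}$ on any prescribed bounded time interval. Since $\sigma(0)$ and $|\sigma'(0)|$ are at most $Q_*^2$, the level $s_0$ is reached in a uniformly bounded time, with $v(s_0)\ge2$, and $\sigma'\ge1$ as soon as $\sigma\ge2Q_*^2$. The flow is linear, so this transversality gives $iii)$. Thus $(\mu,s_0,Q)$ is admissible for all large $Q$.

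\begin{Lemma}\label{ext}
There are constants $C_0,D>1$, depending only on $k$, and $Q_0$ with the following property. Let $(m,s,Q)$ be admissible, with $Q\ge Q_0$, and put $N=Q^D$, $s'=s+N^{1/10}$. Then $m$ can be extended so that $(m,s',N^{C_0})$ is admissible and, for every $U^*\in X^k$, the random datum $U=U^*+\zeta$ satisfies
\begin{equation}\label{prob}
\operatorname{Prob}\big\{U\in\UU,\ \ \tau(s')>\tau(s)+N^{-1/20}\big\}\le N^{-\eps/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We write $x\lesssim y$ for $x\le Q^Cy$, where $C$ depends only on $k$. Finitely many such exponents occur. We choose $D$ so large that $Q^C\le N^{\eps/2}$ for all of them, and then $Q_0$ large. In particular we may assume $\log N\le Q$. Put
$$
\mu=m(s),\qquad J=\big\lfloor(\alpha-\tfrac78)\log_2N\big\rfloor\lesssim1,\qquad r_1=s+J/N,\qquad r_2=r_1+N^{-3}.
$$
We define $m(r)=\mu\,\chi(N(r-s))$ on $[s,r_1]$ and $m=N^{-3}$ on $[r_2,s']$, with a smooth nonincreasing transition on $[r_1,r_2]$. Then $i)$ holds with a power of $N$ in place of $Q$. By admissibility and \eqref{e2}, all transfer matrices of \eqref{sys} between times in $[0,\tau(s)]$ have norm $\lesssim1$. In particular $\|Z[s]\|_\alpha\lesssim1$ on $\UU$.

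\smallskip
$\quad1)$ We prove $ii)$ by a continuity argument, assuming that $\sigma'\ge1$. The interval $[s,r_1]$ is crossed in a time at most $J/N$. Let $W=(\sqrt\mu f,g)$. By \eqref{e1}, $|W|$ grows by a bounded factor at the frequencies $\lambda\le N/J$. The variation of $\log\chi$ over a period is at most $2\log4$. So, by \eqref{e2}, $|W|$ grows at most by the factor $2^{J+1}\le2N^{\alpha-7/8}$ at all frequencies. Consequently, during this crossing,
\begin{equation}\label{b1}
\|Z\|_1\lesssim N^{1/8},\qquad\|Z\|_2\lesssim N^{9/8},\qquad|\sigma'-v(s)|\lesssim N^{-3/4},
\end{equation}
where the last estimate comes from \eqref{sig}.

On $[r_1,s']$ we measure time from $\tau(r_1)$, so that $t\le N^{1/10}$. Here $c$ is nonincreasing, and hence so is $cf^2+g^2$ at each frequency. Using also $f'=Bg$, we get
\begin{equation}\label{b2}
\|Bg\|\lesssim N^{1/8},\qquad\|B^2g\|\lesssim N^{9/8},\qquad\|Bf\|\lesssim N^{1/8}+tN^{9/8}\lesssim N^{5/4}.
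\end{equation}
Since $\int c\,dt\le2N^{-29/10}$, the integrals of $c\|Bf\|^2$ and of $c\|Bf\|\,\|B^2g\|$ are $\lesssim N^{-2/5}$. From \eqref{sig} and the identity $(\|Bg\|^2)'=-2c(Bf,B^2g)$ we obtain
$$
\|Bg(t)\|^2\ge\|Bg(0)\|^2-1,\qquad\sigma'(t)\ge v(s)-N^{-1/3}+2\int_0^t\|Bg\|^2dt .
$$
Thus $\sigma'\ge1+(2Q)^{-1}$ throughout, and blow-up is excluded by \eqref{crit}. This closes the continuity argument and proves $ii)$. The last two inequalities also show that
\begin{equation}\label{fast}
\|Bg\|\ge N^{1/9}\ \text{ at the level }r_1\quad\Longrightarrow\quad\tau(s')-\tau(s)\le\frac JN+2N^{\frac1{20}-\frac19}\le N^{-1/20}.
\end{equation}

\smallskip
$\quad2)$ To prove $iii)$ we take the level as the independent variable:
\begin{equation}\label{ode}
\frac d{dr}Z[r]=\frac\lambda{v(r)}\,A(m(r))\,Z[r].
\end{equation}
Consider two data of $\UU$, and let $d(r)=\|Z[r]-\tilde Z[r]\|$. By \eqref{sig},
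\begin{equation}\label{dv}
|v(r)-\tilde v(r)|\le2\big(\|Z[r]\|_1+\|\tilde Z[r]\|_1\big)\,d(r).
\end{equation}
On $[s,r_2]$ both states have $\|\cdot\|_1\lesssim N^{1/8}$, by \eqref{b1} and \eqref{b2}. Their difference therefore solves \eqref{ode} with a source term of norm $\lesssim N^{1/4}d(r)$.

The propagator of \eqref{ode} from $r'$ to $r\ge r'$ has norm $\lesssim2^{N(r-r')}$ on $[s,r_1]$, by \eqref{e2}. On $[r_1,r_2]$ its norm is at most $N^{3/2}$. We apply Duhamel's formula and Gronwall's lemma to $2^{-N(r-s)}d(r)$ on the first interval, and to $d(r)$ on the second. The exponents in Gronwall's lemma are $\lesssim N^{-3/4}$ and $\lesssim N^{-5/4}$, respectively. Hence $d(r)\le N^Cd(s)$ on $[s,r_2]$.

On $[r_2,s']$ the flow in time is linear, with norm at most $N^{3/2}$, and we have $\sigma'\ge1$ and $\|Z'\|\le N$. So the times needed by the two solutions to go from $r_2$ to $r$, and then their states at the level $r$, differ by at most $N^Cd(r_2)$. This proves $iii)$ for a suitable $C_0$.

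\smallskip
$\quad3)$ It remains to prove \eqref{prob}. We condition on the variables $\xi_i,\eta_i$ with $\beta^i<N$. Any two of the remaining realizations of $Z(0)$ are at distance $\lesssim N^{-\alpha}$. We may assume that one of them comes from a datum $\tilde U\in\UU$, which we fix. Let $\tilde v$ be its speed at the level $s$, and let $\tilde G(\lambda)$ be its transfer matrix from time $0$ to that level. Choose $i$ such that
$$
\kappa:=\frac{\sqrt\mu\,\lambda}{N\tilde v}\in[\kappa_1,\kappa_2]\qquad\text{for}\quad\beta^i\le\lambda<\beta^{i+1},
$$
and let $P$ be the projection on these frequencies. We have $N\le\beta^i\lesssim N$ and $i\lesssim1$.

Consider any realization that belongs to $\UU$, and a frequency in this band. By $iii)$ for $(m,s,Q)$, \eqref{dv} and Duhamel's formula for \eqref{ode}, its transfer matrix from time $0$ to the level $s$ differs from $\tilde G(\lambda)$ by $\lesssim N^{1-\alpha}\le N^{-1}$. By \eqref{dv} and \eqref{b1}, its speed on $[s,r_1]$ differs from $\tilde v$ by $\lesssim N^{-3/4}$. So the transfer matrix of $W$ across each of the $J$ periods differs from $G_\chi(\kappa)$ by $\lesssim N^{-3/4}$.

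Since $\|G_\chi(\kappa)^j\|\le C\omega^j$, $J\lesssim1$ and $\omega^{-2J}\le N^{-1}$, the product of these $J$ matrices, divided by $(-\omega)^J$, differs from $\Theta(\kappa)$ by $\lesssim N^{-3/4}$. Let $L(\lambda)$ be the second row of
$$
\Theta(\kappa)\begin{pmatrix}\sqrt\mu&0\\0&1\end{pmatrix}\tilde G(\lambda).
$$
As $\|PZ(0)\|\lesssim N^{-\alpha}$, we conclude that at the level $r_1$
\begin{equation}\label{low}
\|Bg\|\ge N\,2^{(1-\eps)J}\Big(\|L\,PZ(0)\|-N^{-\alpha-1/2}\Big).
\end{equation}

The row $L$ does not depend on the realization, and $1\lesssim|L(\lambda)|$. So $L\,PZ(0)$ is an affine function of $(\xi_i,\eta_i)$, and one of its two partial derivatives has norm at least $Q^{-C}N^{-\alpha}$. The conditional probability that $\|L\,PZ(0)\|\le N^{-\alpha-\eps}$ is therefore $\lesssim N^{-\eps}$, and hence at most $N^{-\eps/2}$. Outside this event, \eqref{low} gives
$$
\|Bg\|\ge\tfrac14N^{1/8-\eps k}\ge N^{1/9}.
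$$
Now \eqref{prob} follows from \eqref{fast}.
\end{proof}

Starting from $(\mu,s_0,Q_0)$, with $Q_0$ large, we apply Lemma~\ref{ext} repeatedly. We obtain $m\in\MM$ and admissible triples $(m,s_j,Q_j)$, where
$$
N_j=Q_j^D,\qquad Q_{j+1}=N_j^{C_0},\qquad s_{j+1}=s_j+N_j^{1/10}.
$$
For $j\ge1$ we have $m\ge Q_{j+1}^{-1}\ge s_j^{-10C_0^2D}$ on $[s_j,s_{j+1}]$. This gives the lower bound on $m$, with $\nu=10C_0^2D$.

Every datum of $\UU$ reaches all the levels $s_j$, and $\sigma$ increases after $\tau(s_0)$. Hence $T^*=\lim\tau(s_j)$, and $\sigma\to\infty$ as $t\to T^*$. The series $\sum N_j^{-\eps/2}$ and $\sum N_j^{-1/20}$ converge. By \eqref{prob} and the Borel--Cantelli lemma, for every $U^*\in X^k$ the datum $U^*+\zeta$ belongs to the Borel set $\{U\in\UU:T^*=\infty\}$ with probability zero. This set is therefore shy, and Theorem~\ref{T3} is proved. \qed

\end{document}
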